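\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Convergence bounds for the conjugate gradient squared method with a random shadow vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solvers based on the two-sided Lanczos process are widely used for non-Hermitian linear systems, but they lack an a priori convergence theory. We prove that, in exact arithmetic and with a Gaussian shadow vector, the conjugate gradient squared method (CGS) and transpose-free QMR converge for every matrix whose field of values excludes the origin. Their rate per matrix-vector product is that of the field of values bound for full GMRES, and no Krylov method can guarantee a better one. The prefactor is polynomial in the number of steps, and involves neither the dimension nor the conditioning of the eigenvectors. The proof rests on the expression of the shifted Petrov-Galerkin residuals through a single characteristic polynomial. We also bound the number of spurious Ritz values, and show that the corresponding convergence statement for BiCG is false.
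\end{abstract}

\section{Introduction}
We are concerned with the iterative solution of the linear system
\begin{equation}\label{eq:system}
Ax=b,
\end{equation}
where $A\in\C^{n\times n}$ is large and non-Hermitian, and $b\in\C^n$. Our main case of interest is when the field of values $W(A):=\{v^*Av:\norm v=1\}$ does not contain the origin. This covers all matrices with a positive definite Hermitian part, such as the discretizations of coercive convection-diffusion operators, which can be very far from normal.

The benchmark for this class is GMRES. Let $\Phi$ map the exterior of $W(A)$ conformally onto the exterior of the unit disk, with $\Phi(\infty)=\infty$, and set $\gamma:=1/|\Phi(0)|<1$. After $m$ products with $A$, the GMRES residual satisfies \cite{beckermann2005}
\begin{equation}\label{eq:gmres}
\norm{r_m^{\mathrm{GMRES}}}\le(2+\gamma)\,\gamma^m\norm b .
\end{equation}
The method needs no information on $W(A)$ to attain this rate, but it stores $m$ vectors. Except for very special matrices, an orthogonal Krylov basis cannot be generated with a short recurrence \cite{faber1984}.

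A popular alternative is to give up orthogonality. The biconjugate gradient method (BiCG) \cite{fletcher1976} imposes a Petrov-Galerkin condition with respect to a second Krylov subspace, generated by $A^*$ and a \emph{shadow vector} $c$. Sonneveld's CGS \cite{sonneveld1989} applies the BiCG residual polynomial twice, and Freund's TFQMR \cite{freund1993} smooths the CGS iterates. These methods have no parameters other than $c$, and store a fixed number of vectors. Whether they obey a bound like \eqref{eq:gmres} is a long-standing question. No such bound holds for all shadow vectors. Indeed, as long as $b,Ab,\dots,A^{2k-1}b$ are linearly independent, $c$ can be chosen to produce any Ritz values at step $k$; see also \cite{greenbaum1998}. It is therefore natural to draw $c$ at random, as is often done in practice.

\paragraph{Literature review}
We refer to \cite{gutknecht1997,saad2003} for an overview of Lanczos-type solvers. The classical convergence estimates depend on quantities that are generated by the iteration, and that the data do not control. For QMR these are condition numbers associated with the Lanczos basis or the Lanczos matrix \cite{freund1991}. For BiCG they are the inf-sup constants of the two Krylov subspaces \cite{bank1993}, or norms of computed matrices \cite{tong2000}. Joubert \cite{joubert1992} showed that a random shadow vector avoids exact breakdowns, which says nothing on the size of the residuals. Sonneveld \cite{sonneveld2012} explained the behavior of the related IDR($s$) method with a statistical model that treats the test vectors as independent. In approximation theory, the same difficulty appears as the presence of spurious poles in Pad\'e approximants \cite{stahl1998}. These can be controlled when the recurrence coefficients are assumed to be bounded \cite{beckermann2001}. Finally, spectral set estimates, including the recent solution of Crouzeix's conjecture (see \cite{lorist2026}), bound $\norm{p(A)}$ for a given polynomial $p$. They do not tell which polynomial a Petrov-Galerkin method selects.

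Our starting point is the work of Massei and Robol \cite{massei2025}. They express the Petrov-Galerkin residuals of all the shifted systems through one (block) characteristic polynomial, deduce that these residuals are collinear, and integrate with respect to the shift. This gives them error formulas for transfer functions and matrix functions, and a posteriori bounds for the latter. We follow the same three steps with an a priori goal. We only need the single vector form of their identities, which is classical \cite{gutknecht1997,saad2003}.

\paragraph{Contribution}
We answer the question above positively for CGS and TFQMR, and negatively for BiCG. Let $0\notin W(A)$, let $\kappa:=\norm A/\dist(0,W(A))$, and let $c$ be Gaussian. Theorem~\ref{thm:main} shows that after $k$ steps of CGS, that is $2k$ products with $A$, we have with probability at least $1-\delta$
\begin{equation}\label{eq:intro}
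\norm{r_k^{\mathrm{CGS}}}\le C\,\frac{\kappa^2(k+1)^{9/2}}{\delta^3}\,\gamma^{2k}\norm b ,
\end{equation}
where $C$ is an absolute constant. The algorithm is the standard one, the data $A$ and $b$ are deterministic, and $A$ need not be diagonalizable. We are not aware of an earlier a priori bound of this kind for a Lanczos-type solver, even with a worse rate.

Two observations lead to \eqref{eq:intro}. The first is that the CGS error is the gradient, with respect to the shadow vector, of the error in the approximation of $c^*A^{-1}b$. This allows us to use an anticoncentration argument of Kane \cite{kane2014}. The second is a deterministic inequality, obtained by integrating the shifted residuals along a line that does not meet $W(A)$. The same tools show that only $\mathcal O(\log k)$ Ritz values lie outside a fixed neighborhood of $W(A)$ (Theorem~\ref{thm:ritz}). Finally, Theorem~\ref{thm:bicg} gives well-conditioned matrices on which the BiCG residual is exponentially large while the CGS residual is exponentially small. Hence the squaring, which is usually blamed for amplifying the irregularities of BiCG, is needed for \eqref{eq:intro} to hold.

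\paragraph{Outline}
Section~\ref{sec:shifted} sets the notation, writes the CGS residual as a quotient, and estimates its denominator and its numerator. Section~\ref{sec:convergence} contains the convergence bounds and the counterexample for BiCG. The anticoncentration lemma is proved in Section~\ref{sec:gaussian}, and Section~\ref{sec:conclusions} lists some questions that remain open. The CGS recurrences are recalled in Appendix~\ref{app:cgs}.

\section{Petrov-Galerkin approximation of shifted systems with a random test space}\label{sec:shifted}
Throughout, $\norm\cdot$ is the Euclidean or spectral norm, the initial guess is zero, and the arithmetic is exact. We write $\K_k(A,b):=\operatorname{span}\{b,\dots,A^{k-1}b\}$, and denote by $\nu:=\dim\K_n(A,b)$ the grade of $b\ne0$. A real standard Gaussian vector has independent $N(0,1)$ entries. A complex one has the form $(g+\mathrm ig')/\sqrt2$, with $g,g'$ independent real standard Gaussian vectors. We work in the following setting.

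\medskip
\noindent\fbox{\parbox{.96\linewidth}{
\begin{center}\textbf{Assumptions 1}\end{center}
\begin{enumerate}
\item $A$ and $b$ are deterministic, and $c$ is a real or complex standard Gaussian vector.
\item $\Omega\subset\C$ is compact, convex, and not a single point, and $W(X^{-1}AX)\subseteq\Omega$ for an invertible matrix $X$ with condition number $K:=\norm X\norm{X^{-1}}$.
\item The number of steps satisfies $1\le k<\nu$.
\end{enumerate}}}
\medskip

The main example is $X=I$ and $\Omega=W(A)$, for which $K=1$. Other choices of $X$ cover fields of values in weighted inner products. We set $d(z):=\dist(z,\Omega)$, and denote by $\Phi$ a conformal map of $\C\setminus\Omega$ onto $\{|\zeta|>1\}$ with $\Phi(\infty)=\infty$.

The Petrov-Galerkin approximation is governed by the Hankel matrices
\[
H_j(v):=\big[c^*A^{p+q}v\big]_{p,q=0}^{j-1},\qquad v\in\C^n .
\]
The next lemma is essentially the observation of Joubert \cite{joubert1992}.

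\begin{lemma}\label{lem:hankel}
Let $z$ not be an eigenvalue of $A$, and let $v$ be one of the vectors $b$, $(zI-A)b$, $(zI-A)^{-1}b$. For $1\le j\le\nu$, $\det H_j(v)$ is a nonzero homogeneous polynomial of degree $j$ in the entries of $\bar c$. In particular, it is almost surely nonzero.
\end{lemma}

\begin{proof}
The vectors $v,\dots,A^{j-1}v$ are linearly independent. So there is $c\in\C^n$ with $c^*A^pv=0$ for $p<j-1$ and $c^*A^{j-1}v=1$. For this choice $H_j(v)$ is antitriangular, with determinant $\pm1$. The zero set of a nonzero polynomial has measure zero, both in $\C^n$ and in $\mathbb R^n$.
\end{proof}

\subsection{Residual polynomials and collinearity}
Since $H_k(b)$ is almost surely invertible, there is a unique monic polynomial $\Lambda$ of degree $k$ such that
\begin{equation}\label{eq:orth}
c^*q(A)\Lambda(A)b=0\qquad\text{for all polynomials $q$ with }\deg q<k .
\end{equation}
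The matrix $H_k(b)^{-1}H_k(Ab)$ represents the Petrov-Galerkin projection of $A$ onto $\K_k(A,b)$ with test space $\K_k(A^*,c)$, and it is the companion matrix of $\Lambda$. Thus $\Lambda$ is the characteristic polynomial of the projection, its zeros are the Ritz values, and
\[
\det H_k((zI-A)b)=\Lambda(z)\det H_k(b).
\]
By Lemma~\ref{lem:hankel}, $\Lambda(z)\ne0$ almost surely, for each fixed $z$ outside the spectrum of $A$.

Consider the shifted system with solution $x(z):=(zI-A)^{-1}b$, and let $\varphi_z(\lambda):=\Lambda(\lambda)/\Lambda(z)$. The BiCG residual at step $k$ is $\varphi_z(A)b$. The CGS iterate $x_k(z)\in\K_{2k}(A,b)$ and its residual $\res_k(z):=b-(zI-A)x_k(z)$ are characterized by
\begin{equation}\label{eq:cgs}
x(z)-x_k(z)=\varphi_z(A)^2x(z),\qquad
\res_k(z)=\frac{y}{\Lambda(z)^2},\qquad y:=\Lambda(A)^2b .
\end{equation}
All the shifted residuals are multiples of the same vector $y$. The system \eqref{eq:system} corresponds to $z=0$, up to the sign of the solution. At step $k=\nu$ the polynomial $\Lambda$ is the minimal polynomial of $b$, and the residual vanishes. This is why we only consider $k<\nu$.

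We now introduce three scalar rational functions, whose poles are eigenvalues of $A$:
\begin{equation}\label{eq:GRS}
\begin{gathered}
G(z):=c^*(zI-A)^{-1}b,\qquad R(z):=c^*(zI-A)^{-1}\Lambda(A)b,\\
S(z):=c^*(zI-A)^{-1}y .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:identities}
There is a polynomial $P$ of degree less than $k$ such that $R=\Lambda G-P$. Moreover, $S=\Lambda R$, and $R(z)=\mathcal O(|z|^{-k-1})$ as $z\to\infty$.
\end{lemma}

\begin{proof}
The divided difference $q_z(\lambda):=(\Lambda(z)-\Lambda(\lambda))/(z-\lambda)$ is a polynomial of degree $k-1$ in each variable. The first claim holds with $P(z):=c^*q_z(A)b$. Next, $\Lambda(z)R(z)-S(z)=c^*q_z(A)\Lambda(A)b$, which vanishes by \eqref{eq:orth}. Finally, $R(z)=\sum_{p\ge0}c^*A^p\Lambda(A)b\,z^{-p-1}$ for large $|z|$, and the terms with $p<k$ vanish by \eqref{eq:orth}.
\end{proof}

The quotient $\widetilde G:=P/\Lambda$ is the moment matching, or Pad\'e, approximant of the transfer function $G$, and its error is $G-\widetilde G=S/\Lambda^2$. Where $S(z)\neq0$, we can replace $1/\Lambda(z)$ with $R(z)/S(z)$ and obtain
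\begin{equation}\label{eq:quotient}
\norm{\res_k(z)}=\Big(\frac{\norm y}{|S(z)|}\Big)^2\cdot\frac{|R(z)|^2}{\norm y},
\qquad
|G(z)-\widetilde G(z)|=\frac{\norm y}{|S(z)|}\cdot\frac{|R(z)|^2}{\norm y}.
\end{equation}
The next two subsections bound the two ratios that appear in these formulas.

\subsection{The CGS error as a gradient}
Since $y$ depends on $c$, the inner product defining $S(z)$ might suffer from cancellation. To exclude this, we use the fact that a polynomial of Gaussian variables is rarely much smaller than its gradient.

\begin{lemma}\label{lem:anti}
Let $F\ne0$ be a homogeneous polynomial of degree $m\ge1$ in $n$ variables, with complex coefficients, and let $g$ be a real or complex standard Gaussian vector. Then, for all $t>0$,
\[
\Prob\big(\norm{\nabla F(g)}\ge t\,|F(g)|\big)\le\frac{17m}{t}.
\]
\end{lemma}

Estimates of this type are due to Kane \cite{kane2014}. We give a complete proof of this version in Section~\ref{sec:gaussian}.

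\begin{lemma}\label{lem:gradient}
Under Assumptions 1, let $z$ not be an eigenvalue of $A$. Then $S(z)\ne0$ and $c^*y\ne0$ almost surely. Moreover, for all $t>0$, each of the inequalities
\begin{equation}\label{eq:nocancel}
\norm{(zI-A)^{-1}y}\le t\,|S(z)|,\qquad\qquad \norm y\le t\,|c^*y|
\end{equation}
holds with probability at least $1-68(k+1)/t$.
\end{lemma}

\begin{proof}
For the first inequality, set $v:=x(z)$ and $\varphi:=\varphi_z$. As a basis of the polynomials of degree at most $k$, take
\[
p_0(\lambda):=1,\qquad p_i(\lambda):=(z-\lambda)\lambda^{i-1},\quad i=1,\dots,k .
\]
The matrix $M:=[c^*p_i(A)p_j(A)v]_{i,j=0}^k$ is complex symmetric, and is linear in $\bar c$. Its determinant is a nonzero constant times $\det H_{k+1}(v)$. Its trailing $k\times k$ block is $M_0=H_k((zI-A)b)$. By Lemma~\ref{lem:hankel}, $\det M$ and $\det M_0$ are nonzero homogeneous polynomials in $\bar c$, of degrees $k+1$ and $k$.

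Let $a$ be the coefficient vector of $\varphi$ in this basis, so that $a_0=1$. By \eqref{eq:orth}, the entries $1,\dots,k$ of $Ma$ vanish. Hence $Ma=\sigma e_0$, and Cramer's rule gives
\[
\sigma=a^TMa=c^*\varphi(A)^2v=\frac{\det M}{\det M_0}.
\]
In particular, $\sigma\ne0$ almost surely. Both $a$ and $\sigma$ are rational functions of $\bar c$. Denote by a dot the derivative with respect to one entry of $\bar c$. Since $M$ is symmetric and $\dot a_0=0$, we have
\[
\dot\sigma=a^T\dot Ma+2\dot a^TMa=a^T\dot Ma+2\sigma\dot a_0=a^T\dot Ma .
\]
In other words,
\begin{equation}\label{eq:grad}
\nabla\sigma=\varphi(A)^2v .
\end{equation}
On the other hand,
\[
\frac{\norm{\nabla\sigma}}{|\sigma|}\le\frac{\norm{\nabla\det M}}{|\det M|}+\frac{\norm{\nabla\det M_0}}{|\det M_0|}.
\]
We apply Lemma~\ref{lem:anti} to each term, with $g=\bar c$ and threshold $t/2$. This gives $\norm{\varphi(A)^2v}\le t\,|c^*\varphi(A)^2v|$, except with probability $34(2k+1)/t\le68(k+1)/t$. Multiplying by $|\Lambda(z)|^2$ yields the first inequality.

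For the second one, repeat the argument with $v:=b$, $\varphi:=\Lambda$, $p_0(\lambda):=\lambda^k$, and $p_i(\lambda):=\lambda^{i-1}$ for $i\ge1$. In this case $M_0=H_k(b)$.
\end{proof}

For finite $z$, identity \eqref{eq:grad} says that the CGS error $x(z)-x_k(z)$ is the gradient of $G(z)-\widetilde G(z)$. The squared polynomial arises from the differentiation, and the argument gives no information on the BiCG residual.

\subsection{Integration with respect to the shift}
We now turn to the ratio $|R(z)|^2/\norm y$. Unlike $G-\widetilde G$, the function $R$ has no poles outside $\Omega$, wherever the Ritz values are. The following inequality is deterministic.

\begin{lemma}\label{lem:line}
Let $\ell$ be a line that strictly separates the point $z$ from the spectrum of $A$, and let $\eta:=\dist(z,\ell)$. Then
\[
|R(z)|^2\le\frac1{4\pi\eta}\int_\ell|G(w)|\,|S(w)|\,|dw| .
\]
\end{lemma}

\begin{proof}
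Let $\Pi$ be the open half-plane that is bounded by $\ell$ and contains $z$. Define $R^\sharp(w):=\overline{R(\widehat w)}$, where $\widehat w$ is the reflection of $w$ across $\ell$. This is a rational function with all its poles in $\Pi$, and it coincides with $\overline R$ on $\ell$. By Lemma~\ref{lem:identities}, $P(w)R^\sharp(w)=\mathcal O(|w|^{-2})$ at infinity. Closing the contour in $\C\setminus\Pi$, and noting that $dw$ is a constant multiple of $|dw|$ on $\ell$, we get $\int_\ell P\,\overline R\,|dw|=0$. Therefore,
\[
\int_\ell|R|^2\,|dw|=\int_\ell(\Lambda G-P)\,\overline R\,|dw|=\int_\ell G\,\Lambda\overline R\,|dw|\le\int_\ell|G|\,|S|\,|dw|,
\]
where the last step uses $|\Lambda\overline R|=|\Lambda R|=|S|$. Finally, $R$ is holomorphic on the closure of $\Pi$ and vanishes at infinity. Cauchy's formula and the Cauchy-Schwarz inequality give
\[
|R(z)|^2\le\frac1{4\pi^2}\int_\ell\frac{|dw|}{|w-z|^2}\int_\ell|R|^2\,|dw|=\frac1{4\pi\eta}\int_\ell|R|^2\,|dw| .\qedhere
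\]
\end{proof}

Collinearity now comes into play: the vector $y$ in $S(w)$ is the same for all $w$. Let $U$ be a matrix whose columns are an orthonormal basis of $\K_{2k+1}(A,b)$. It does not depend on $c$, and its range contains $y$. Hence,
\begin{equation}\label{eq:Q}
|S(w)|\le Q(w)\norm y,\qquad Q(w):=\norm{c^*(wI-A)^{-1}U},\qquad \E\,Q(w)^2=\norm{(wI-A)^{-1}U}_F^2 .
\end{equation}
We also need two standard estimates for the conformal map:
\begin{equation}\label{eq:koebe}
\frac{|\Phi(w)|-1}{4\,d(w)}\le|\Phi'(w)|\le\frac{|\Phi(w)|}{d(w)},\qquad w\notin\Omega .
\end{equation}
The first is Koebe's one-quarter theorem, applied to $\Phi^{-1}$ on the disk with center $\Phi(w)$ and radius $|\Phi(w)|-1$. The second follows from $\Phi'(w)/\Phi(w)=\int(w-\lambda)^{-1}d\mu(\lambda)$, where $\mu$ is the equilibrium probability measure of $\Omega$.

\begin{lemma}\label{lem:numerator}
Under Assumptions 1, for all $z\notin\Omega$,
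\[
\E\,\frac{|R(z)|^2}{\norm y}\le170\,(k+1)^{5/2}\,\frac{K^2\norm b}{d(z)^2}\,|\Phi(z)|^{-2k}.
\]
\end{lemma}

\begin{proof}
Set $\beta:=\sqrt{2k+1}\,K^2\norm b$. We first prove a bound without decay, namely
\begin{equation}\label{eq:nodecay}
\E\,\frac{|R(z)|^2}{\norm y}\le\frac{\beta}{d(z)^2}\qquad\text{for all }z\notin\Omega .
\end{equation}
Let $z_0$ be the point of $\Omega$ closest to $z$, and write $z=z_0+2\eta u$ with $|u|=1$ and $\eta=d(z)/2$. By convexity, the field of values of $A_0:=\bar u\,(X^{-1}AX-z_0I)$ lies in the closed left half-plane, so that $\norm{e^{tA_0}}\le1$ for $t\ge0$. The line $\ell:=\{z_0+u(\eta+\mathrm i\tau):\tau\in\mathbb R\}$ strictly separates $z$ from $\Omega$, and has distance $\eta$ from $z$. By Plancherel's theorem, for every $v\in\C^n$,
\[
\int_\ell\norm{(wI-A)^{-1}v}^2\,|dw|=2\pi\int_0^\infty e^{-2\eta t}\norm{Xe^{tA_0}X^{-1}v}^2\,dt\le\frac{\pi K^2}{\eta}\norm v^2 .
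\]
We apply this to $b$ and to the columns of $U$, of which there are at most $2k+1$. Lemma~\ref{lem:line}, \eqref{eq:Q}, and the Cauchy-Schwarz inequality then yield
\[
\E\,\frac{|R(z)|^2}{\norm y}\le\frac1{4\pi\eta}\Big(\int_\ell\E|G|^2\,|dw|\Big)^{1/2}\Big(\int_\ell\E\,Q^2\,|dw|\Big)^{1/2}\le\frac{\beta}{4\eta^2},
\]
which is \eqref{eq:nodecay}.

The decay comes from the zero of $R$ at infinity. Let $\rho:=1+1/k$, so that $\rho^{k}\le e$. If $|\Phi(z)|\le\rho$, then \eqref{eq:nodecay} is at most $e^2\beta\,d(z)^{-2}|\Phi(z)|^{-2k}$, and the claim holds. Otherwise, consider
\[
\psi:=R\,\Phi^{k+1}/\Phi' .
\]
By Lemma~\ref{lem:identities}, $\psi$ is holomorphic outside $\Omega$, including at infinity. At a point $w$ with $|\Phi(w)|=\rho$, \eqref{eq:koebe} gives $1/|\Phi'(w)|\le4k\,d(w)$. Together with \eqref{eq:nodecay}, this implies
\[
\E\,\frac{|\psi(w)|^2}{\norm y}\le16k^2\rho^{2k+2}\beta\le16e^2(k+1)^2\beta .
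\]
Since $|\psi|^2$ is subharmonic, $|\psi(z)|^2$ is at most the average of $|\psi|^2$ over the curve $|\Phi|=\rho$, taken with respect to the harmonic measure at $z$. This measure is deterministic, so the same bound holds for $\E\,|\psi(z)|^2/\norm y$. Finally, \eqref{eq:koebe} gives $|R(z)|\le|\psi(z)|\,|\Phi(z)|^{-k}/d(z)$. The claim follows from $16\sqrt2\,e^2<170$.
\end{proof}

\section{Convergence bounds}\label{sec:convergence}

\subsection{Field of values bounds for CGS and TFQMR}
Combining the two estimates of the previous section gives our main result.

\begin{theorem}\label{thm:main}
Under Assumptions 1, let $z\notin\Omega$, $\kappa(z):=\norm{zI-A}/d(z)$, and $\delta\in(0,1)$. With probability at least $1-\delta$, both of the following bounds hold:
\begin{align}
\norm{\res_k(z)}&\le7\cdot10^6\;\frac{K^2\kappa(z)^2(k+1)^{9/2}}{\delta^3}\;|\Phi(z)|^{-2k}\,\norm b,\label{eq:main}\\
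|G(z)-\widetilde G(z)|&\le5\cdot10^4\;\frac{K^2\kappa(z)(k+1)^{7/2}}{\delta^2\,d(z)}\;|\Phi(z)|^{-2k}\,\norm b .\label{eq:pade}
\end{align}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:gradient}, with $t=136(k+1)/\delta$, shows that with probability at least $1-\delta/2$
\[
\frac{\norm y}{|S(z)|}\le\norm{zI-A}\,\frac{\norm{(zI-A)^{-1}y}}{|S(z)|}\le\frac{136(k+1)}{\delta}\,\norm{zI-A}.
\]
By Lemma~\ref{lem:numerator} and Markov's inequality, with probability at least $1-\delta/2$
\[
\frac{|R(z)|^2}{\norm y}\le\frac{340\,(k+1)^{5/2}}{\delta}\,\frac{K^2\norm b}{d(z)^2}\,|\Phi(z)|^{-2k}.
\]
It remains to insert these inequalities in \eqref{eq:quotient}.
\end{proof}

The choice $z=0$, $X=I$, $\Omega=W(A)$ gives \eqref{eq:intro}. Replacing $\delta$ with $\delta/(k(k+1))$ gives bounds that hold for all $k$ simultaneously. We have not tried to optimize the constants or the powers of $k$.

\begin{corollary}\label{cor:count}
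Let $0\notin W(A)$, with $A$ not a multiple of the identity, and let $\gamma$ and $\kappa$ be as in \eqref{eq:intro}. Let $\varepsilon,\delta\in(0,1/3]$. With a Gaussian shadow vector, CGS and TFQMR almost surely do not break down. With probability at least $1-\delta$, they reach a residual of norm at most $\varepsilon\norm b$ within
\[
\frac{\log(1/\varepsilon)+\mathcal O\big(\log(\kappa/\delta)+\log\log(1/\varepsilon)\big)}{\log(1/\gamma)}+\mathcal O(1)
\]
products with $A$. The implied constants are absolute.
\end{corollary}

\begin{proof}
The absence of breakdowns follows from Lemma~\ref{lem:hankel}; see Appendix~\ref{app:cgs}. TFQMR runs the CGS recurrences, and its $m$th residual has norm at most $\sqrt{m+1}\,\tau_m$. Here $\tau_m^{-2}=\sum_{i=0}^m\norm{w_i}^{-2}$ for certain vectors $w_i$, and $w_{2k}$ is the $k$th CGS residual; see \cite{freund1993} and \cite[Section~7.4]{saad2003}. Thus
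\[
\norm{r_{2k}^{\mathrm{TFQMR}}}\le\sqrt{2k+1}\,\norm{r_k^{\mathrm{CGS}}}.
\]
By \eqref{eq:intro}, it suffices that $\sqrt2\,C\kappa^2\delta^{-3}(k+1)^5\gamma^{2k}\le\varepsilon$.

To solve for $k$ we need a lower bound on $\log(1/\gamma)$. After a rotation, $\operatorname{Re}\lambda\ge\norm A/\kappa$ on $W(A)$. Then $p(\lambda):=1-\lambda/(\kappa\norm A)$ satisfies $|p|^2\le1-\kappa^{-2}$ on $W(A)$. The maximum principle for $p/\Phi$ gives $\gamma^2\le1-\kappa^{-2}$, so $2\log(1/\gamma)\ge\kappa^{-2}$. The smallest admissible $k$ therefore has $\log(k+1)=\mathcal O(\log(\kappa/\delta)+\log\log(1/\varepsilon))$, and the claim follows by taking logarithms.
\end{proof}

\begin{remark}\label{rem:sharp}
The rate in \eqref{eq:main} is optimal, by the following classical argument. Let $0\notin\Omega$, and let $\mu_0$ be the harmonic measure at $0$ of the exterior of $\Omega$. If $\deg p\le m$ and $p(0)=1$, the subharmonicity of $|p/\Phi^m|^2$ gives $\int|p|^2d\mu_0\ge|\Phi(0)|^{-2m}$. By Carath\'eodory's theorem, $\mu_0$ can be replaced with a finitely supported probability measure on $\Omega$ that gives the same integrals for all such $p$. This measure defines a diagonal matrix $A$ with $W(A)\subseteq\Omega$, and a unit vector $b$. For these data, every element of $\K_m(A,b)$ has a residual of norm at least $|\Phi(0)|^{-m}$. The $k$th CGS iterate corresponds to $m=2k$.
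\end{remark}

\begin{remark}
For a block right-hand side $B\in\C^{n\times s}$, we may apply Theorem~\ref{thm:main} to $I_s\otimes A$ and $\operatorname{vec}(B)$. The field of values is unchanged, so \eqref{eq:main} holds in the Frobenius norm for the global variant of CGS, with no dependence on $s$.
\end{remark}

\subsection{Matrices with well-conditioned eigenvectors}
If $A$ is diagonalizable, Lemma~\ref{lem:line} can be replaced with the Cauchy-Schwarz inequality in the eigenvector basis. The resulting bound involves the conditioning of the eigenvectors, but it requires no convexity, and so it also applies to indefinite problems.

\begin{proposition}\label{prop:diag}
Let $c$ be Gaussian, $1\le k<\nu$, and $A=VDV^{-1}$ with $D$ diagonal. Set $\kappa_{\mathrm{eig}}:=\norm V\norm{V^{-1}}$, and let $z$ not be an eigenvalue of $A$. With probability at least $1-\delta$,
\[
\norm{x(z)-x_k(z)}\le10^5\,\frac{\kappa_{\mathrm{eig}}^2(k+1)^3}{\delta^3}\min_{\deg p\le k,\ p(z)=1}\norm{p(A)^2x(z)} .
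\]
\end{proposition}

\begin{proof}
Write $x=x(z)$ and $\varphi=\varphi_z$, and let $\widetilde U$ be an orthonormal basis of $\K_{2k+1}(A,x)$. By Lemma~\ref{lem:gradient} and Markov's inequality, with probability at least $1-\delta$ we have
\[
\norm{\varphi(A)^2x}\le t\,|c^*\varphi(A)^2x|\quad\text{with }t:=\frac{136(k+1)}\delta,\qquad\norm{c^*\widetilde U}^2\le\frac{4(k+1)}\delta .
\]
For every admissible $p$, the polynomial $(\varphi(\lambda)-p(\lambda))/(z-\lambda)$ has degree less than $k$. Hence \eqref{eq:orth} gives $c^*\varphi(A)^2x=c^*\varphi(A)p(A)x$, and
\[
\norm{\varphi(A)^2x}\le t\norm{c^*\widetilde U}\norm{\varphi(A)p(A)x}\le t\norm{c^*\widetilde U}\,\kappa_{\mathrm{eig}}\norm{\varphi(A)^2x}^{1/2}\norm{p(A)^2x}^{1/2}.
\]
The claim follows by squaring and using \eqref{eq:cgs}.
\end{proof}

\subsection{Spurious Ritz values}
The Ritz values of an oblique projection are not confined to the field of values. With a random shadow vector, very few of them can move away from it.

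\begin{theorem}\label{thm:ritz}
Under Assumptions 1, let $\theta_1,\dots,\theta_k$ be the zeros of $\Lambda$. With probability at least $1-\delta$,
\[
\prod_{\theta_i\notin\Omega}|\Phi(\theta_i)|\le5000\,\frac{K(k+1)^{5/2}}{\delta^2}.
\]
On this event, for every $r>1$, the number of Ritz values with $|\Phi(\theta_i)|\ge r$ is $\mathcal O\big(\log(K(k+1)/\delta)/\log r\big)$.
\end{theorem}

\begin{proof}
The function $f:=S\,\Phi/(c^*y\,\Phi')$ is holomorphic outside $\Omega$, and $f(\infty)=1$. Since $S=\Lambda R$, it vanishes at each $\theta_i\notin\Omega$, with at least the same multiplicity as $\Lambda$. Let $\rho:=1+1/k$, and denote by $\langle\cdot\rangle$ the average over the curve $|\Phi|=\rho$ with respect to $\arg\Phi$. Jensen's formula in the variable $\rho/\Phi$, followed by \eqref{eq:Q} and \eqref{eq:koebe}, gives
\[
\prod_{|\Phi(\theta_i)|>\rho}\frac{|\Phi(\theta_i)|}{\rho}\le\exp\langle\log|f|\rangle\le\langle|f|\rangle\le4(k+1)\,\frac{\norm y}{|c^*y|}\,\langle Q\,d\rangle .
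\]
Since $\norm{(wI-A)^{-1}}\le K/d(w)$, we have $\E\langle Q\,d\rangle\le K\sqrt{2k+1}$. By Markov's inequality and Lemma~\ref{lem:gradient}, with probability at least $1-\delta$ both $\langle Q\,d\rangle\le2K\sqrt{2k+1}/\delta$ and $\norm y/|c^*y|\le136(k+1)/\delta$. The product in the statement exceeds the one above by a factor of at most $\rho^k\le e$, and $8\sqrt2\cdot136\,e<5000$.
\end{proof}

\subsection{A counterexample for BiCG}
One might expect \eqref{eq:main} to reflect a bound of order $|\Phi(0)|^{-k}$ for BiCG. The next result shows that no such bound holds.

\begin{theorem}\label{thm:bicg}
There are $\gamma_0<1$, matrices $A_n\in\mathbb R^{n\times n}$ with $\norm{A_n}\le351$ and $W(A_n)\subset\{\operatorname{Re}\lambda\ge1\}$, and vectors $b_n\in\mathbb R^n$ with the following property. At step $k=n-1$, with a Gaussian shadow vector,
\[
\norm{r_k^{\mathrm{BiCG}}}\ge2^k\norm{b_n}\qquad\text{and}\qquad\norm{r_k^{\mathrm{CGS}}}\le\gamma_0^k\norm{b_n},
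\]
with probability tending to one as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $m:=n-3$ and $\xi:=350$. Let $\omega(\lambda):=2T_m((\lambda-3)/2)$, where $T_m$ is the Chebyshev polynomial of the first kind. The polynomial $\omega$ is monic, and its zeros $\lambda_1,\dots,\lambda_m\in[1,5]$ have arithmetic mean $3$. Therefore
\[
|\omega(0)|\le3^m,\qquad \omega(\xi)\ge7^{3m},\qquad|\omega'(\lambda_i)|\ge m .
\]
With $\epsilon:=\omega(\xi)^{-2/3}\le49^{-m}$, we define
\[
A=A_n:=\operatorname{diag}(\lambda_1,\dots,\lambda_m)\oplus\begin{bmatrix}\xi&0&0\\1&\xi&0\\0&\epsilon&\xi\end{bmatrix},\qquad b=b_n:=(1,\dots,1,0,0)^T .
\]
The minimal polynomial of $b$ is $\chi(\lambda):=(\lambda-\xi)^3\omega(\lambda)$, so $\nu=n$. The field of values lies in the convex hull of $[1,5]$ and the disk $|\lambda-\xi|\le1$. This set does not depend on $n$, and the claim on CGS follows from Theorem~\ref{thm:main} with $\delta=1/n$.

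For BiCG, write $c^*=(u_1,\dots,u_m,g_0,g_1,g_2)$. With probability tending to one, all these entries have modulus in $[n^{-2},n]$, and we work on this event. Set $g(\lambda):=\epsilon g_2+g_1(\lambda-\xi)+g_0(\lambda-\xi)^2$. For a polynomial $f$, the last three entries of $f(A)b$ are $f(\xi)$, $f'(\xi)$, and $\epsilon f''(\xi)/2$. Hence
\begin{equation}\label{eq:functional}
c^*f(A)b=\sum_{i=1}^mu_if(\lambda_i)+\operatorname*{res}_{\lambda=\xi}\frac{f(\lambda)g(\lambda)}{(\lambda-\xi)^3},
\end{equation}
where $\operatorname{res}$ denotes the residue. Let $\widetilde\Lambda$ be the polynomial of degree at most $n-1$ defined by the Hermite interpolation conditions
\[
\widetilde\Lambda(\lambda_i)=\frac1{u_i\chi'(\lambda_i)},\qquad
\widetilde\Lambda(\lambda)=\frac1{g(\lambda)\omega(\lambda)}+\mathcal O((\lambda-\xi)^3)\quad\text{as }\lambda\to\xi .
\]
By \eqref{eq:functional}, $c^*q(A)\widetilde\Lambda(A)b$ is the sum of all the residues of $q/\chi$. This sum vanishes when $\deg q\le n-2$. Thus $\widetilde\Lambda$ satisfies \eqref{eq:orth} with $k=n-1$, and it is a nonzero multiple of $\Lambda$. It follows that
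\begin{equation}\label{eq:bicglower}
\norm{r_k^{\mathrm{BiCG}}}=\frac{\norm{\widetilde\Lambda(A)b}}{|\widetilde\Lambda(0)|}\ge\frac{|\widetilde\Lambda'(\xi)|}{|\widetilde\Lambda(0)|}.
\end{equation}
Since $|\omega'(\xi)/\omega(\xi)|\le n$ and $\epsilon$ is exponentially small, for large $n$ we have
\[
|\widetilde\Lambda'(\xi)|=\frac1{\epsilon|g_2|\,\omega(\xi)}\Big|\frac{g_1}{\epsilon g_2}+\frac{\omega'(\xi)}{\omega(\xi)}\Big|\ge\frac{1}{2n^4\epsilon^2\omega(\xi)}=\frac{\omega(\xi)^{1/3}}{2n^4}\ge\frac{7^m}{2n^4}.
\]
To bound $\widetilde\Lambda(0)$ we use the partial fraction expansion
\[
\frac{\widetilde\Lambda(\lambda)}{\chi(\lambda)}=\sum_{i=1}^m\frac1{u_i\chi'(\lambda_i)^2(\lambda-\lambda_i)}+\sum_{j=0}^2\frac{\alpha_j}{(\lambda-\xi)^{3-j}},
\]
where $\alpha_0,\alpha_1,\alpha_2$ are the first Taylor coefficients of $1/(g\omega^2)$ at $\xi$. The first three Taylor coefficients of $1/g$ are bounded by $n^{\mathcal O(1)}\epsilon^{-3}$. Those of $1/\omega^2$ are bounded by $n^{\mathcal O(1)}\omega(\xi)^{-2}=n^{\mathcal O(1)}\epsilon^3$. Hence $|\alpha_j|\le n^{\mathcal O(1)}$. Since $|\chi'(\lambda_i)|\ge1$, evaluating at $\lambda=0$ gives
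\[
|\widetilde\Lambda(0)|\le n^{\mathcal O(1)}|\chi(0)|\le n^{\mathcal O(1)}3^m .
\]
By \eqref{eq:bicglower}, the BiCG residual has norm at least $n^{-\mathcal O(1)}(7/3)^m$, which exceeds $2^k\norm b$ for large $n$.
\end{proof}

The example also explains the need for Lemma~\ref{lem:line}. For a normal matrix we have $\norm{\varphi(A)b}^2\le\norm{\varphi(A)^2b}\norm b$, which is the type of inequality used in Proposition~\ref{prop:diag}. A single nonnormal block of size $3$ makes it fail by an exponential factor.

\section{Anticoncentration of Gaussian polynomials}\label{sec:gaussian}
It remains to prove Lemma~\ref{lem:anti}. We combine the rotation argument of Kane \cite{kane2014} with a standard proof of Kolmogorov's weak type inequality. We begin with the case of one variable.

\begin{lemma}\label{lem:trig}
Let $p\neq0$ be a polynomial of degree at most $m$, and let $T(\theta):=e^{-\mathrm im\theta}p(e^{2\mathrm i\theta})$. If $\theta$ is uniformly distributed on $[0,\pi]$, then $\Prob(|T'(\theta)|\ge\tau|T(\theta)|)\le4m/\tau$ for all $\tau>0$.
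\end{lemma}

\begin{proof}
Let $\zeta:=e^{2\mathrm i\theta}$, and let $\zeta_1,\dots,\zeta_m$ be the zeros of $p$, where $m-\deg p$ of them are placed at infinity. Then
\[
\frac{T'(\theta)}{T(\theta)}=\mathrm i\sum_{j=1}^m\frac{\zeta+\zeta_j}{\zeta-\zeta_j}=\mathrm i\big(\overline{h_2(\zeta)}-h_1(\zeta)\big),
\]
where
\[
h_1(\zeta):=\sum_{|\zeta_j|\ge1}\frac{1+\zeta/\zeta_j}{1-\zeta/\zeta_j},\qquad
h_2(\zeta):=\sum_{|\zeta_j|<1}\frac{1+\bar\zeta_j\zeta}{1-\bar\zeta_j\zeta}.
\]
Both functions are holomorphic with nonnegative real part in the unit disk. Their values at $0$ are nonnegative integers with sum $m$. For $h\in\{h_1,h_2\}$ and $s>0$, the function
\[
\frac{2h}{h+s}=1+\frac{h-s}{h+s}
\]
is bounded and holomorphic in the disk. Its real part is nonnegative, and is at least $1$ wherever $|h|\ge s$. The mean value property gives $\Prob(|h(\zeta)|\ge s)\le2h(0)/s$. The claim follows by taking $s=\tau/2$ and adding the two bounds.
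\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
Let $g'$ be an independent copy of $g$, and let $T(\theta):=F(g\cos\theta+g'\sin\theta)$. Since $F$ is homogeneous and $F(g)\ne0$ almost surely, $T$ has the form required by Lemma~\ref{lem:trig}. For each $\theta$, the pair
\[
(g\cos\theta+g'\sin\theta,\ -g\sin\theta+g'\cos\theta)
\]
has the same distribution as $(g,g')$. So the distribution of $(T(\theta),T'(\theta))$ does not depend on $\theta$. Averaging over $\theta$ and applying Lemma~\ref{lem:trig}, we obtain
\begin{equation}\label{eq:directional}
\Prob\big(|\nabla F(g)^Tg'|\ge\tau|F(g)|\big)\le\frac{4m}\tau .
\end{equation}
Conditionally on $g$, the real and imaginary parts of $\nabla F(g)^Tg'$ are centered Gaussian variables whose variances add up to $\norm{\nabla F(g)}^2$. One of them has variance at least $\norm{\nabla F(g)}^2/2$. A standard normal variable exceeds $2/3$ in modulus with probability greater than $1/2$. Hence, with conditional probability at least $1/2$,
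\[
|\nabla F(g)^Tg'|\ge\frac{\sqrt2}3\norm{\nabla F(g)} .
\]
Using \eqref{eq:directional} with $\tau=\sqrt2\,t/3$, we conclude that
\[
\Prob\big(\norm{\nabla F(g)}\ge t|F(g)|\big)\le2\cdot\frac{12m}{\sqrt2\,t}\le\frac{17m}t .\qedhere
\]
\end{proof}

\section{Conclusions and outlook}\label{sec:conclusions}
With a Gaussian shadow vector, CGS and TFQMR attain the field of values rate of full GMRES, up to a polynomial factor that does not depend on the dimension. They do so with a fixed number of vectors, without products with $A^*$, and without information on the spectrum. The same analysis gives a rate for the moment matching approximation of a transfer function with a random output vector, and a logarithmic bound on the number of its spurious poles. BiCG does not satisfy an analogous bound.

Our results concern exact arithmetic. In floating point, large intermediate residuals limit the attainable accuracy of CGS, and it would be useful to know whether the polynomial bound on their size persists under rounding errors. The prefactor in \eqref{eq:main} is likely far from sharp. Finally, the proof uses the symmetry of the Hankel matrices in Lemma~\ref{lem:gradient}, and the scalar identity $|\Lambda\overline R|=|\Lambda R|$ in Lemma~\ref{lem:line}. It therefore does not cover BiCGSTAB, IDR($s$), or the block Petrov-Galerkin methods described by the block characteristic polynomials of \cite{massei2025}.

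\appendix
\section{The CGS recurrences}\label{app:cgs}
Algorithm~\ref{alg:cgs} reports the method of \cite{sonneveld1989}, with the shadow vector analyzed in this paper.

\begin{algorithm}[ht]
\caption{CGS for $Ax=b$ with a Gaussian shadow vector.}\label{alg:cgs}
\begin{algorithmic}
\State Draw a standard Gaussian vector $c$
\State $x_0\gets0$,\quad $r_0\gets b$,\quad $u_0\gets b$,\quad $p_0\gets b$
\For{$j=0,1,\dots$, until $\norm{r_j}$ is small enough}
\State $\alpha_j\gets(c^*r_j)/(c^*Ap_j)$,\quad $q_j\gets u_j-\alpha_jAp_j$
\State $x_{j+1}\gets x_j+\alpha_j(u_j+q_j)$,\quad $r_{j+1}\gets r_j-\alpha_jA(u_j+q_j)$
\State $\beta_j\gets(c^*r_{j+1})/(c^*r_j)$
\State $u_{j+1}\gets r_{j+1}+\beta_jq_j$,\quad $p_{j+1}\gets u_{j+1}+\beta_j(q_j+\beta_jp_j)$
\EndFor
\end{algorithmic}
\end{algorithm}

We use the following standard fact \cite{sonneveld1989,gutknecht1997}. If $H_j(b)$ and $H_j(Ab)$ are invertible for $j=1,\dots,k$, then no division by zero occurs in the first $k$ steps, and
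\[
r_k=b-Ax_k=\frac{\Lambda(A)^2b}{\Lambda(0)^2},
\]
with $\Lambda$ as in \eqref{eq:orth}. For invertible $A$, Lemma~\ref{lem:hankel} with $z=0$ shows that this hypothesis holds almost surely for all $k\le\nu$. Each step requires two products with $A$ and $\mathcal O(n)$ further operations, and the total storage is $\mathcal O(n)$.

\end{document}
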